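\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Excluding Classical Motion of a Levitated Thermal Nano-Oscillator\\
with a Single Spin: The Exact Noise Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Ramsey fringe of a spin in a levitated thermal bead was proposed
as evidence of a spatial superposition, but a classical bead gives
the same fringe. We show how to close this loophole using only
preparations and measurements of one spin. Correlations among
repeated Ramsey measurements obey an inequality whenever the bead
carries only classical information between them. A quantum bead
violates it by an amount that is exactly independent of its initial
state. Four measurements suffice at low noise, and longer sequences
succeed whenever $F^2T_2>2S_F$, where $F$ is the spin force, $T_2$
the spin dephasing time and $S_F$ the white force noise. This
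threshold is optimal. Below it a classical bead reproduces every
experiment on the spin, even after ground state cooling. We also
find the exact threshold for stationary Gaussian motion with
friction and colored noise.
\end{abstract}

\maketitle

Testing the superposition principle with a massive object requires
protection from decoherence. It also requires a signal that a
classical object could not have produced. Levitated particles are
promising on the first count \cite{review}, and Scala {\em et al.}
proposed a particularly economical experiment with them
\cite{Scala}. The spin of an NV center splits and recombines the
center of mass (COM) of its host diamond, and a gravitational phase
is read from the spin. The second requirement has proved harder.
Robicheaux observed that this phase is also the Zeeman phase of a
bead sagging in a field gradient \cite{Robicheaux}. The reply
appealed to the periodic recovery of spin coherence \cite{Reply}.
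However, when such revivals were later proposed as a test of
gravitational entanglement \cite{Carney}, they too were found to
have classical explanations \cite{classical}. Conclusive witnesses
now exist, but they either measure the motion as well
\cite{Premawardhana} or have a signal that depends on its initial
state \cite{Beyer}.

Ref.~\cite{Scala} set five desiderata: a thermal initial state, no
cavity, no ensemble, no spatially resolved detection, and a tunable
phase imparted to the mass. In this letter we keep these and add two.
The data should be incompatible with every classical description of
the bead, however nonlinear its dynamics and however the spin pushes
it (desideratum 6). The test should also tolerate as much noise as
any experiment on the spin possibly can (desideratum 7). We present a
scheme that meets all seven.

The setup is that of Ref.~\cite{Scala}. A bead of mass $m$ is trapped
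along $z$ with frequency $\omega$ and period $t_0=2\pi/\omega$. A
magnetic gradient exerts a force $FS_z$ on its spin-1 NV center. Let
$q=c+c^\dag=z/z_{\rm zp}$ with $z_{\rm zp}=\sqrt{\hbar/2m\omega}$. In
the frame rotating with the zero-field splitting,
\begin{equation}\label{Ham}
H/\hbar=\omega c^\dag c-[gS_z+G(t)+\xi(t)]\,q+\tfrac12\beta(t)S_z .
\end{equation}
Here $g=Fz_{\rm zp}/\hbar$, and $\hbar G/z_{\rm zp}$ is the component
of the weight along $z$, which is set by tilting the trap. The
independent Gaussian white noises $\xi$ and $\beta$ have correlations
$\Gamma\delta(t-t')$ and $2\gamma\delta(t-t')$. Thus $\Gamma$ is the
phonon heating rate, $\gamma=1/T_2$ is the dephasing rate between
$|{\pm1}\rangle$, and $S_F=\hbar^2\Gamma/z_{\rm zp}^2$ is the
two-sided force noise spectrum. Our main result is that, at any
initial temperature, an experiment on the spin can exclude a
classical bead {\em if and only if}
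\begin{equation}\label{C}
C\equiv\frac{g^2}{2\Gamma\gamma}=\frac{F^2T_2}{2S_F}>1 .
\end{equation}

We first solve the dynamics. In the interaction picture
$[q(t),q(t')]=-2i\sin\omega(t-t')$, so the Magnus series for a
coupling $-\hbar u(t)q$ ends at second order:
\begin{align*}
U[u]&=e^{i\int uq\,dt}\,e^{i\Phi(u,u)},\\
\Phi(u,v)&=\iint_{t>t'}u(t)v(t')\sin\omega(t-t')\,dt\,dt' .
\end{align*}
The Baker--Campbell--Hausdorff formula then gives
\[
U[v]^\dag U[u]=e^{i\int(u-v)q\,dt}\,e^{i\Phi(u-v,\,u+v)} .
\]
Let $s(t)$ and $s'(t)$ be the histories of $S_z$ on the two sides of
the density matrix, and put $h=(s-s')/2$ and $\bar s=(s+s')/2$. We
set $u=gs+G+\xi$ and $v=gs'+G+\xi$, trace over the bead and average
over the noises. The result is the influence functional \cite{FV}
\begin{align}
I[s,s']={}&\big\langle e^{2ig\int hq\,dt}\big\rangle
\exp\Big[i\!\int(g\bar s+G)\Delta\,dt\Big]\nonumber\\
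&\times\exp\Big[-\!\int\Big(\frac{\Gamma}{2}\Delta^2
+\gamma h^2\Big)dt\Big],\label{I}
\end{align}
where $\Delta(t)=4g\int_t^\infty h(t')\sin\omega(t'-t)\,dt'$. The
initial COM state enters only through the first factor. If
$\int he^{i\omega t}dt=0$, that factor equals one for every state,
and
\begin{equation}\label{Delta}
\Delta(t)=4g\int_{-\infty}^t h(t')\sin\omega(t-t')\,dt'
\end{equation}
is the separation of the arms of a closed interferometer, in units
of $z_{\rm zp}$. The scheme of Ref.~\cite{Scala} is the case $h=1$,
$\bar s=0$ for one period, with phase $4gGt_0/\omega$.

{\em Ramsey interferometry -} A run of our scheme consists of $n$
shots. In shot $k$ a pulse takes the spin from $|0\rangle$ to
$(|{+1}\rangle+|{-1}\rangle)/\sqrt2$. The spin evolves in a window of
length $\tau\le t_0/4$ centered at $t_k$, with indicator function
$f_k(t)$. One of the Pauli operators $X_k,Y_k,Z_k$ of the
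$|{\pm1}\rangle$ subspace is then measured, and the spin is reset to
$|0\rangle$, where it exerts no force. We take these operations to be
instantaneous and to act on the spin alone. Because of the resets,
the statistics are those of $n$ qubits that are coupled in turn and
measured at the end, in the state
\begin{equation}\label{rho}
\langle\bm s|\rho|\bm s'\rangle=
2^{-n}I\Big[\sum_ks_kf_k,\sum_ks_k'f_k\Big],
\quad s_k,s_k'=\pm1 .
\end{equation}

We group the shots into disjoint pairs $A=(j,l)$ whose separation
$L_A=t_l-t_j$ is a whole number of periods. Define
$\sigma_k=X_k-iY_k=2|{-1}\rangle\langle{+1}|$ and
$E_A=\sigma_j\sigma_l^\dag$, a combination of four measurable Pauli
products. Its expectation involves only $h=f_j-f_l$, which is closed,
and $\bar s=\sum_{k\notin A}s_kf_k$. Averaging Eq.~(\ref{I}) over
these $s_k$, we get
\begin{align}
\langle E_A\rangle&=V_Ae^{i\phi_A},\qquad
\phi_A=\int G\Delta_A\,dt,\label{E}\\
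V_A&=e^{-2\gamma\tau-\frac{\Gamma}{2}\int\Delta_A^2dt}
\prod_{k\notin A}\cos\theta_{Ak},\label{V}\\
\langle E_AZ_k\rangle&=i\tan\theta_{Ak}\,\langle E_A\rangle
\qquad(k\notin A),\label{EZ}
\end{align}
with $\theta_{Ak}=g\int f_k\Delta_A\,dt$. Since $I[s,s]=1$, we also
have $\langle Z_kZ_l\rangle=0$ for $k\ne l$.

By Eq.~(\ref{Delta}), $\Delta_A=\Delta_*\sin\omega(t-t_j)$ between
the two windows of $A$, where $\Delta_*=(8g/\omega)\sin(\omega\tau/2)$.
Inside these windows $|\Delta_A|\le\Delta_*$, and at earlier and
later times $\Delta_A=0$. Put $\theta=\Delta_*^2/4$, and choose
$\tau$ so that $\theta<\pi/2$. Then
\begin{equation}\label{theta}
\begin{gathered}
\theta_{Ak}=\theta\sin\omega(t_k-t_j)\quad(t_j<t_k<t_l),\\
2\theta(L_A-2\tau)\le\int\Delta_A^2\,dt\le2\theta(L_A+4\tau),
\end{gathered}
\end{equation}
while $\theta_{Ak}=0$ for shots outside the pair.

Each pair is a matter wave interferometer. An $X$ or $Y$ readout of
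its first shot acts on the bead with a sum of two displacement
operators, and its second shot makes the two components interfere.
Since $\ddot\Delta_A+\omega^2\Delta_A=4g\omega h$ and $\int h\,dt=0$,
a static sag gives no phase. Tilting the trap between shots tunes
$\phi_A$ while the spin rests in $|0\rangle$. From now on we absorb
$\phi_A$ into the measurement axes of shot $l$, so that
$\langle E_A\rangle=V_A$.

{\em A bound for classical beads -} We say that the bead has
classical memory \cite{Giarmatzi} if
\begin{equation}\label{classical}
\rho=\overline{\rho_1(\zeta)\otimes\cdots\otimes\rho_n(\zeta)} .
\end{equation}
The bar averages over an arbitrary variable $\zeta$ whose
distribution is independent of the measurement bases.
Equation~(\ref{classical}) holds if the bead has a definite
trajectory, with any noise, memory or back-action. It holds for a
quantum bead coupled to the spin by local operations and classical
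communication. It also holds if the bead is measured and reprepared,
for example by being localized, between shots. In each case take
$\zeta$ to be the complete classical record of the run. Every shot
starts from the same spin state and affects later shots only through
$\zeta$, so the conditional states factorize.

Call the first and last shots the outer pair, $A=0$. Give each inner
pair a real weight $b_A$, and write $b_k=b_A$ for $k\in A$. With $k$
and $l$ running over inner shots, define
\begin{align*}
\mathcal S&={\rm Re}\langle E_0\rangle
+\sum_kb_k\,{\rm Im}\langle E_0Z_k\rangle,\\
\mathcal Q&=\sum_{k\ne l}b_kb_l\langle Z_kZ_l\rangle
+2\sum_{A\ne0}b_A^2\big(1-{\rm Re}\langle E_A\rangle\big).
\end{align*}
Every bead with classical memory satisfies
\begin{equation}\label{ineq}
\mathcal S^2\le1+\mathcal Q .
\end{equation}

To prove this, let $(x_k,y_k,z_k)$ be the Bloch vector of
$\rho_k(\zeta)$. At fixed $\zeta$ the mean of $E_A$ is
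$e_A=(x_j-iy_j)(x_l+iy_l)$, and
\[
{\rm Re}\,e_A\le|e_A|\le\sqrt{(1-z_j^2)(1-z_l^2)}
\le1-\tfrac12(z_j^2+z_l^2).
\]
Put $w=\sum_kb_kz_k$. The cross terms of $\overline{w^2}$ are the
first sum in $\mathcal Q$, and the last inequality bounds its
diagonal terms by the second sum. Hence
$\overline{w^2}\le\mathcal Q$. Since $|e_0|\le1$, we also have
$({\rm Re}\,e_0+w\,{\rm Im}\,e_0)^2\le1+w^2$. Therefore
\[
\mathcal S^2=\Big(\overline{{\rm Re}\,e_0+w\,{\rm Im}\,e_0}\Big)^2
\le1+\overline{w^2}\le1+\mathcal Q .
\]

Physically, a classical bead can shift the outer fringe according to
$Z_k$ only by learning about $Z_k$, and this costs inner visibility.
A quantum bead responds to the sum of the two spin values in an inner
pair without learning their difference.

{\em Thermal effects -} Equations~(\ref{E})--(\ref{EZ}) fix every
term of Eq.~(\ref{ineq}), and none of them depends on the initial COM
state. Write $\theta_k=\theta_{0k}$, which is the same for both shots
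of an inner pair. The choice $b_k=\tan\theta_k/(1-V_A)$ gives
$\mathcal S=V_0(1+K)$ and $\mathcal Q=K$, where
$K=\sum_{A\ne0}\sum_{k\in A}\tan^2\theta_k/(1-V_A)$. The inequality
is thus violated when
\begin{equation}\label{R}
\mathcal R\equiv\frac{\mathcal S^2}{1+\mathcal Q}=V_0^2(1+K)>1 .
\end{equation}

The simplest sequence has outer shots at $0$ and $2t_0$, and one
inner pair at $t_0/4$ and $5t_0/4$. For it,
\begin{equation}\label{four}
\begin{split}
\mathcal R&=V_0^2\Big[1+\frac{2\tan^2\theta}{1-V_1}\Big],\\
V_0&\ge\cos^2\theta\;e^{-2\gamma\tau-\Gamma\theta(2t_0+4\tau)},\\
V_1&\ge e^{-2\gamma\tau-\Gamma\theta(t_0+4\tau)} .
\end{split}
\end{equation}
For any $g>0$, this $\mathcal R$ diverges as $\gamma,\Gamma\to0$.

To reach the threshold we use many short shots. Take integers $M\ge4$
and $P\ge1$, and let $\tau=t_0/M$ and $t_k=k\tau$. The outer pair is
$(0,2PM)$, so that $L_0=2Pt_0$. The inner pairs are $(k,k+M)$ with
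$2pM<k<(2p+1)M$ and $p=0,\dots,P-1$. The remaining windows, at
multiples of $M$, are left empty. Equation~(\ref{theta}) gives
\[
\sum_k\theta_k^2=\theta^2PM=\frac{\theta^2L_0}{2\tau}.
\]
Fix $\Lambda>0$ and let $M\to\infty$, choosing $P$ so that
$2\Gamma\theta L_0\to\Lambda$. Since
$\theta=4g^2\tau^2[1+O(\tau^2)]$, we find
\begin{equation}\label{sum}
\sum_k\theta_k^2=\frac{g^2\Lambda}{\Gamma}\,\tau\,[1+o(1)] .
\end{equation}
The product of cosines in $V_0$ therefore tends to one, and
$V_0^2\to e^{-\Lambda}$. For an inner pair the heating exponent is at
most $\Gamma\theta(t_0+4\tau)=O(\tau^2)$. Fewer than $M$ of its
cosines differ from one, each by $O(\tau^4)$. Hence
$1-V_A=2\gamma\tau+O(\tau^2)$ uniformly over inner pairs, and
Eq.~(\ref{sum}) gives $K\to C\Lambda$. For $C>1$ we choose
$\Lambda=1-1/C$ and obtain
\begin{equation}\label{limit}
\mathcal R\to e^{-\Lambda}(1+C\Lambda)=C\,e^{1/C-1}>1,
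\end{equation}
because $\ln C>1-1/C$. For every $C>1$, then, one finite sequence
violates Eq.~(\ref{ineq}) by the same amount for all initial states.
No condition on $g/\omega$ or $\Gamma/\omega$ is needed.

{\em Optimality -} Now let $C\le1$, and let the initial COM state
have a nonnegative Wigner function. This includes the ground state
and all thermal and squeezed thermal states. We construct a classical
bead by the method of measurement and feedback \cite{Diosi,Kafri}.

Suppose that in each interval $dt$ the spin is weakly measured, with
outcome $J$ and Kraus operator $M_J\propto\exp[-\nu(J-S_z)^2dt/4]$.
Between spin values $s$ and $s'$ this contributes
\begin{equation}\label{Kraus}
M_J(s)M_J(s')=\sqrt{\frac{\nu\,dt}{2\pi}}\,
e^{-\nu(J-\bar s)^2dt/2}\,e^{-\nu h^2dt/2}.
\end{equation}
Inside the influence functional, $J$ is thus $\bar s$ plus white
noise of strength $1/\nu$, and the spin dephases at rate $\nu/2$.

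Let the bead be a point particle obeying
$\ddot q+\omega^2q=2\omega(gJ+G)$, with initial data drawn from the
Wigner function. Let it act on the spin through $-\hbar gq(t)S_z$.
This contributes the phase
\[
2g\int hq\,dt=2g\int hq_{\rm free}\,dt+\int(gJ+G)\Delta\,dt,
\]
where $q_{\rm free}$ is the unforced motion. The Wigner average of
the first term gives the first factor of Eq.~(\ref{I}). With
$\nu=g^2/\Gamma$, the force $gJ$ has the statistics of $g\bar s+\xi$,
so the second term gives all the factors containing $\Delta$. The
measurement dephases the spin at rate $\nu/2=C\gamma$. As $C\le1$, we
can add independent dephasing at rate $(1-C)\gamma$, and
Eq.~(\ref{I}) is reproduced for {\em all} $s$ and $s'$.

Any outcome probability of an experiment on the spin is a linear
combination of values of $I$, with coefficients fixed by the spin
operations. This remains true with adaptive pulses and with ancillas
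that do not couple to the bead. No such experiment can distinguish
the two beads, which completes the proof of Eq.~(\ref{C}). The
threshold concerns what spin data can establish. It does not assert
that the quantum state is unentangled for $C\le1$.

{\em Friction and colored noise -} Only the white part of the spin
noise enters the threshold. Independent zero-mean noise of bounded
variance, added to $\beta$, multiplies each $\langle E_A\rangle$ and
$\langle E_0Z_k\rangle$ by $1+O(\tau^2)$ and leaves
Eq.~(\ref{limit}) intact. It can equally be added to the classical
model.

We can also treat linear motion in a stationary Gaussian state,
allowing friction, further modes and colored force noise. Up to a
static Zeeman shift, its influence functional is \cite{FV}
\begin{multline}\label{Igen}
\ln I=\iint h(t)\big[i\chi(t-t')\bar s(t')\\
-\tfrac12N(t-t')h(t')\big]\,dt\,dt' .
\end{multline}
Here $\chi\ne0$ is the causal response of the spin precession
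frequency to $S_z$, and $N(t)=2\gamma\delta(t)+N_1(t)$ is the
symmetrized correlation of that frequency. We assume that $\chi$ and
$N_1$ are bounded, continuous and integrable, and denote Fourier
transforms by tildes. A classical model reproduces all spin
experiments if and only if there are constants $\nu>0$ and
$r\in\mathbb R$ such that
\begin{equation}\label{criterion}
|\tilde\chi(\Omega)+r|^2\le\nu\,[\tilde N(\Omega)-\nu]
\quad\text{for all }\Omega .
\end{equation}

Suppose first that Eq.~(\ref{criterion}) holds. Monitor the spin as
in Eq.~(\ref{Kraus}) and shift its precession frequency by
$\chi*J+rJ$. Add independent Gaussian noise with the nonnegative
spectrum $\tilde N-\nu-|\tilde\chi+r|^2/\nu$. The total noise
spectrum is then $\tilde N$, and the phase is
$\int h\,(\chi*\bar s+r\bar s)\,dt$. As $h\bar s=(s^2-s'^2)/4$, a spin
Hamiltonian proportional to $S_z^2$ cancels the last term. This
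reproduces Eq.~(\ref{Igen}).

Conversely, suppose that Eq.~(\ref{classical}) holds whenever an
interval of length $L$ is filled with $L/\tau$ adjacent shots. Let
$\chi_{jk}=\iint f_j(t)\chi(t-t')f_k(t')\,dt\,dt'$, and define
$N_{jk}$ likewise. Both are $O(\tau^2)$ for $j\ne k$, while
$N_{kk}=2\gamma\tau+O(\tau^2)$. Averaging as before gives
\begin{align*}
\langle\sigma_j\rangle&=e^{-N_{jj}/2}\prod_{l\ne j}\cos\chi_{jl},\\
\langle\sigma_jZ_k\rangle&=i\tan\chi_{jk}\,\langle\sigma_j\rangle,\\
\langle\sigma_j\sigma_k^\dag\rangle&=e^{-N_{jj}+N_{jk}}
\prod_{l\ne j,k}\cos(\chi_{jl}-\chi_{kl}).
\end{align*}
For $\langle\sigma_j\sigma_k\rangle$ the signs of $N_{jk}$ and
$\chi_{kl}$ are reversed. At fixed $L$ each product is $1-O(\tau^3)$.
Hence $\langle X_k\rangle=1-\gamma\tau+O(\tau^2)$ and, for $j\ne k$,
$\langle Z_jZ_k\rangle=0$ and
\[
\langle Y_jY_k\rangle=N_{jk}+O(\tau^3),\quad
\langle Y_jZ_k\rangle=-\chi_{jk}+O(\tau^3).
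\]
From the hidden Bloch vectors define
\[
a=\frac1L\sum_k\overline{y_k^2},\quad
\nu=\frac1L\sum_k\overline{z_k^2},\quad
r=-\frac1L\sum_k\overline{y_kz_k}.
\]
These obey $r^2\le a\nu$ and
$a+\nu\le L^{-1}\sum_k(1-\langle X_k\rangle^2)=2\gamma+O(\tau)$. They
therefore converge along subsequences as first $\tau\to0$ and then
$L\to\infty$. Let $\hat y=L^{-1/2}\sum_ky_ke^{i\Omega t_k}$, and
define $\hat z$ likewise. In their second moments the $O(\tau^3)$
errors add up to $O(\tau)$, and the off-diagonal sums become Fourier
integrals. In the same limit, for every $\Omega$,
\[
\overline{|\hat y|^2}\to a+\tilde N_1,\quad
\overline{|\hat z|^2}\to\nu,\quad
\overline{\hat y\hat z^*}\to-(\tilde\chi+r).
\]
The Cauchy--Schwarz inequality and $a\le2\gamma-\nu$ give
Eq.~(\ref{criterion}). Finally $\nu>0$, since otherwise $\tilde\chi$
would be constant and hence zero. So if Eq.~(\ref{criterion}) has no
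solution, some finite sequence of shots excludes classical memory.

As an application, take friction at rate $\kappa$ from a bath at
temperature $T>0$, together with recoil heating $\Gamma_{\rm sc}$:
\begin{gather*}
\tilde\chi=\frac{4g^2\omega}{\omega^2-\Omega^2-i\kappa\Omega},\qquad
\tilde N_1=\frac{\Gamma(\Omega)|\tilde\chi|^2}{g^2},\\
\Gamma(\Omega)=\Gamma_{\rm sc}+\frac{\kappa\Omega}{2\omega}
\coth\frac{\hbar\Omega}{2k_BT}.
\end{gather*}
If $g^2\le2\gamma\Gamma(0)$, then $\nu=2\gamma$ and $r=0$ solve
Eq.~(\ref{criterion}). If $g^2>2\gamma\Gamma(\omega)$ there is no
solution. Indeed, the limit $\Omega\to\infty$ forces $\nu\le2\gamma$.
At $\Omega=\omega$ the response is imaginary, so the left side is at
least $|\tilde\chi|^2$. There we also have
$\tilde N_1=16g^2\Gamma(\omega)/\kappa^2>8\gamma$, because
$\Gamma(\omega)\ge\kappa/2$. The right side thus increases with $\nu$
up to $\nu=2\gamma$, where it equals
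$2\gamma\tilde N_1<|\tilde\chi|^2$. The rates $\Gamma(\omega)$ and
$\Gamma(0)$ differ by a fraction of at most $(\hbar\omega/k_BT)^2/12$.
To this accuracy, friction of any strength leaves the threshold at
$C=1$.

{\em Experimental parameters -} Ref.~\cite{Scala} considers
$m=1.25\times10^{-17}$~kg and $\omega=10^5\,{\rm s}^{-1}$, so that
$z_{\rm zp}=6.5$~pm. It takes $2g/\omega\simeq0.03$,
$\Gamma\simeq500\,{\rm s}^{-1}$ and $T_2\simeq10\,\mu$s. If this
dephasing is white, $C\simeq0.02$, and no pulse sequence could exclude
a classical bead.

Keep the same bead, trap and heating, but take
$g=5\times10^4\,{\rm s}^{-1}$ and $T_2=100\,\mu$s, so that $C=250$.
The gradient is $4.4\times10^4$~T/m, about a third of that envisaged
with nanomagnets in Ref.~\cite{Scala}. Four shots with $\tau=7\,\mu$s
give $\theta=0.470$ and an arm separation of $8.9$~pm.
Equation~(\ref{four}) yields $V_0\ge0.666$, $V_1\ge0.850$ and
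$\mathcal R\ge1.97$. With four times the heating, $\mathcal R$ still
exceeds $1.2$.

To count the runs, note that Eq.~(\ref{ineq}) and
$(\mathcal S-3)^2\ge0$ imply the linear bound
$W=6\mathcal S-10-\mathcal Q\le0$. With $b_1=3.4$ our example gives
$W>4.3$. The absolute coefficients of the Pauli products in $W$ sum
to less than $163$. In each run we measure one product, drawn with
probability proportional to its absolute coefficient. By Hoeffding's
inequality, $8(163/4.3)^2\ln(1/\epsilon)<1.2\times10^4\ln(1/\epsilon)$
independent runs decide between the classical bound and the quantum
prediction with error probability at most $\epsilon$, at any
temperature.

Imperfections reduce the signal without invalidating
Eq.~(\ref{ineq}). If $\omega L_A$ misses a multiple of $2\pi$ by
$\delta$, the first factor of Eq.~(\ref{I}) has modulus at least
$\exp[-(\bar n+\frac12)\theta\delta^2]$ for a thermal occupation
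$\bar n$. At $\bar n=10^3$, a fractional frequency error of
$2\times10^{-4}$ lowers this factor by $0.3\%$. Such errors and trap
anharmonicity make moderate cooling useful in practice. A symmetric
readout contrast $\eta$ changes the four-shot ratio to
$\eta^4V_0^2[1+2\eta^2\tan^2\theta/(1-\eta^2V_1)]$, which exceeds one
in our example for $\eta\ge0.95$. A lower contrast must be calibrated
and divided out. If dead time lets the windows fill only a fraction
$d$ of the long sequence, $C$ becomes $dC$ in Eq.~(\ref{limit}). Our
predictions neglect spin flips. To our knowledge, the required
coherence and readout have not yet been combined in a levitated
diamond.

Two assumptions matter for the conclusion. First, readout and reset
must not pass the basis or the outcome to the bead, so they should be
fast compared with $\tau$ or done with the gradient off. Some such
assumption is unavoidable, as a classical device that knew all
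earlier settings and outcomes could simply prepare the next
conditional spin state. Second, a violation shows that something
outside the spin has a quantum memory. Attributing it to the COM
assumes that nuclear spins and other modes are not responsible. This
can be checked against the predicted dependence on gradient, timing
and tilt.

Several elements of our scheme come from earlier work. Correlated
Ramsey measurements of a resonator were introduced for Leggett--Garg
and contextuality tests \cite{Asadian}. Those tests assume forms of
nondisturbance that a classical bead pushed by a spin need not obey.
Detecting quantum memory as entanglement between times is due to
Giarmatzi and Costa \cite{Giarmatzi}, and our bound on Bloch
components follows the idea of spin squeezing criteria
\cite{Sorensen}. The inner pair undergoes a sequential analogue of
the parity measurement of Rosenfeld {\em et al.} \cite{Rosenfeld}.
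That scheme entangles at a cooperativity of order one, using two
coupled spins and a separate readout of the hot oscillator. The
classical model for $C\le1$ is an instance of known hybrid dynamics
\cite{Diosi,Kafri}, and $C\le1$ is the decoherence--diffusion
trade-off that Markovian hybrid theories must obey \cite{Oppenheim}.
What we add is that every violation of this trade-off can be
certified from one spin, against classical models with arbitrary
memory, and for any initial motional state.

The closest tests are those of Refs.~\cite{Beyer,Premawardhana}.
Beyer, Kim and Pikovski, building on Ref.~\cite{Backer}, showed that
a probe alone can certify the quantum memory of an oscillator. Their
sufficient criteria compare the probe's reduced dynamics at two
times, and the intermediate map depends on the oscillator's initial
state. Premawardhana {\em et al.} give an entanglement witness for a
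levitated diamond, which needs position and momentum data and
degrades with thermal occupation. Our violation needs no motional
data, does not depend on the initial state, and extends to the point
where any test on the spin must fail. For spin-boson models, quantum
memory has been confirmed at low temperatures with sufficient
criteria \cite{Link}. Equation~(\ref{criterion}) is both necessary
and sufficient, at any temperature.

We have not enlarged the superposition much, since its arms remain
picometers apart in our example. Close to $C=1$ our sequences also
become long and the violation small. The advance lies in what the
spin data can prove. A hot bead that is never observed directly can
be shown to have no classical trajectory, and Eq.~(\ref{C}) states
exactly how strong the spin force must be for this to be possible.

\end{document}
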